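\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Maximal subgroups of $\SL_n(\Z)$ acting regularly on primitive vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
By a theorem of B.~H.~Neumann, dating from 1933, the primitive vectors of $\Z^2$ form a single regular orbit for suitable subgroups of $\SL_2(\Z)$, and Jones has shown that such subgroups can be maximal. We solve Neumann's problem for $\SL_n(\Z)$ in every dimension: there is a subgroup acting regularly on the primitive vectors of $\Z^n$ if and only if $n$ is even. For each even $n$ we obtain uncountably many conjugacy classes of such subgroups which are maximal in $\SL_n(\Z)$. Each is the direct product of $\{\pm1\}$ and a free group of hyperbolic matrices, and its growth exponent can be made arbitrarily small. We also determine the orbits on pairs of the associated primitive permutation groups. These groups are doubly transitive when $n=2$. For $n\ge4$, however, the cosets of any subgroup acting regularly on the primitive vectors carry an invariant metric, and double transitivity is impossible.
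\end{abstract}


\section{Introduction}\label{intro}

A vector in $\Z^n$ is {\sl primitive\/} if its coordinates have no common factor. The group $\SL_n(\Z)$ permutes these vectors transitively, and in 1933 B.~H.~Neumann~\cite{Neu}, prompted by a geometric question of Schmidt, found subgroups of $\SL_2(\Z)$ which permute them regularly. Magnus~\cite{Mag} studied these subgroups as complements to a parabolic subgroup of the modular group, and the theory was developed by Tretkoff~\cite{Tre}, Brenner and Lyndon~\cite{BL} and Kulkarni~\cite{Kul}. Jones~\cite{Jon} used maps on surfaces to show that most of Neumann's examples give maximal subgroups, and to extend the construction to the free products $C_p*C_q$. He ended by asking whether the resulting primitive permutation representations are faithful, whether they are multiply transitive, and which relations they preserve.

All this work concerns free products of cyclic groups, for which one can define a permutation representation by choosing the images of the generators independently. No such method is available for $\SL_n(\Z)$ when $n\ge3$. Here even the existence of a maximal subgroup of infinite index was a problem, posed by Platonov and solved by Margulis and Soifer~\cite{MS}. Uncountably many are now known~\cite{GG,GM}, and the survey~\cite{GGS} singles out their description as a test case for the whole subject.

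Following Magnus, let us call a subgroup of $\SL_n(\Z)$ a {\sl Neumann subgroup\/} if it acts regularly on the primitive vectors. We know of no previous examples with $n>2$. A matrix is {\sl hyperbolic\/} if it has no eigenvalue of modulus $1$. Our main result is the following:

\begin{theo}\label{main}
Let $n\ge2$. The group $\Gamma=\SL_n(\Z)$ has a Neumann subgroup if and only if $n$ is even. If $n$ is even and $\eps>0$, then $\Gamma$ has $2^{\aleph_0}$ conjugacy classes of Neumann subgroups $M$ such that
\begin{enumerate}
\item[(a)] $M$ is a maximal subgroup of $\Gamma$;
\item[(b)] $M=\{\pm1\}\times F$, where $F$ is free of infinite rank and all its non-identity elements are hyperbolic;
\item[(c)] $M$ has $O(T^{\eps})$ elements of norm at most $T$.
\end{enumerate}
\end{theo}

Thus in even dimensions $\SL_n(\Z)$ has an exact factorisation as the product of a virtually free maximal subgroup and the stabiliser $\Z^{n-1}\rtimes\SL_{n-1}(\Z)$ of a vector. For these subgroups we can also answer Jones's questions, and the answers change as soon as $n>2$:

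\begin{theo}\label{orbits}
Let $M$ be a Neumann subgroup of $\Gamma=\SL_n(\Z)$, where $n=2m$.
\begin{enumerate}
\item[(a)] The formula $\rho(aM,bM)=\min_{h\in M}\rk(a^{-1}b-h)$ defines a $\Gamma$-invariant metric on $\Gamma/M$. For each $r<m$, the orbits of $\Gamma$ on ordered pairs at distance $r$ correspond bijectively to the $M$-conjugacy classes of elements $g\in\Gamma$ with $\rk(g-1)=r$.
\item[(b)] If $n\ge4$ then the action of $\Gamma$ on $\Gamma/M$ has kernel $\{\pm1\}$, and has infinitely many orbits on pairs.
\item[(c)] The subgroups in Theorem~\ref{main} can be chosen so that all the ordered pairs at distance at least $m$ form a single orbit. In particular, if $n=2$ the action is then doubly transitive.
\end{enumerate}
\end{theo}

The proofs belong to the tradition of ping-pong constructions begun by Tits~\cite{Tit} and by Margulis and Soifer. In particular, the device of adjoining two generators in order to unite two double cosets is taken from work on highly transitive actions~\cite{GGS,HO}. Gelander and Meiri~\cite{GM} have already found primitive actions of $\SL_n(\Z)$ which are not doubly transitive, by a method based on unipotent elements; a Neumann subgroup contains no such elements other than the identity.

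Two new difficulties arise here. Firstly, we must control every primitive vector at every stage. We do this by using matrices which expand $m$ directions and contract the other $m$, since no non-zero integer vector can be contracted indefinitely. Secondly, the usual proof of maximality needs an element outside the subgroup to move a generic attracting subspace off itself. For $m\ge2$ a transvection never does this to an $m$-dimensional subspace, and Theorem~\ref{orbits} shows that the obstruction is genuine. We overcome it by an induction on rank (Lemma~\ref{raise}).

The elementary parts of both theorems are proved in \S\ref{rank}. After some linear algebra in \S\ref{planes}, we introduce a class of free subgroups in \S\ref{tame}, and in \S\ref{steps} we give three ways of enlarging them. These are combined in \S\ref{construction} to complete the proofs. In \S\ref{revisited} we return to the modular group, and \S\ref{conseq} contains some consequences and open problems.


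\section{Neumann subgroups and rank distance}\label{rank}

Let $\Gamma=\SL_n(\Z)$ act on $V=\R^n$, let $e$ be the first standard basis vector, and let $P$ be its stabiliser. A subgroup $M$ is a Neumann subgroup if and only if $\Gamma=MP$ and $M\cap P=1$. We identify scalars with scalar matrices. The only possible rational eigenvalues of an element of $\Gamma$ are $\pm1$, and each of these, if it occurs, has a primitive eigenvector.

\begin{prop}\label{even}
If $M$ is a Neumann subgroup of $\Gamma$ then $-1\in M$, so $n$ is even. Moreover,
\begin{equation}\label{spread}
h-h'\ \hbox{is invertible for all distinct}\ h,h'\in M.
\end{equation}
\end{prop}

\begin{proof}
No non-identity element of $M$ fixes a primitive vector, so none has eigenvalue $1$. This gives~(\ref{spread}). Some $h\in M$ sends $e$ to $-e$. Then $h^2$ fixes $e$, so $h^2=1$, and since $h-1$ is invertible we have $h=-1$. As $\det h=1$, $n$ is even.
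\end{proof}

From now on $n=2m$. For any subgroup $M$ satisfying~(\ref{spread}), and any $g\in\Gamma$, define
\[\rho_M(g)=\min_{h\in M}\rk(g-h).\]
(This is the distance from $g$ to $M$ in the rank metric of coding theory~\cite{Del}.) By~(\ref{spread}) and the subadditivity of rank,
\begin{equation}\label{decode}
\rk(g-h)\ge n-\rk(g-1)\quad\hbox{for all}\ h\in M\setminus\{1\}.
\end{equation}
In particular, if $\rk(g-1)\le m$ then $\rho_M(g)=\rk(g-1)$.

\begin{proof}[Proof of Theorem~\ref{orbits}(a) and (b)]
The function $\rho_M$ is constant on double cosets of $M$, and vanishes only on $M$. It is invariant under inversion, since $g^{-1}-h^{-1}=g^{-1}(h-g)h^{-1}$. It is subadditive, since $gg'-hh'=(g-h)g'+h(g'-h')$. Thus $\rho$ is an invariant metric.

The orbits on pairs at distance $r<m$ correspond to the double cosets on which $\rho_M=r$. These are precisely the double cosets containing an element $g$ with $\rk(g-1)=r$. Suppose that $g$ and $hgh'$ are two such elements, where $h,h'\in M$. Then $\rk(g-(h'h)^{-1})=r<n-r$, so $h'h=1$ by~(\ref{decode}), and the two elements are conjugate under $M$. This proves~(a).

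Let $n\ge4$, and let $t$ be an elementary transvection. The powers $t^k$ for $k\ge1$ satisfy $\rk(t^k-1)=1<m$. They are mutually non-conjugate, since the entries of $t^k-1$ have highest common factor $k$. There are therefore infinitely many orbits on pairs. Finally, if $h$ lies in the kernel of the action then $h$ and $tht^{-1}$ are elements of $M$ whose difference has rank at most $2$, so they are equal. This holds for every such $t$, so $h=\pm1$.
\end{proof}


\section{Contracting sequences and transverse planes}\label{planes}

A {\sl plane\/} will always mean a subspace of $V$ of dimension $m$, and two planes are {\sl transverse\/} if they meet in $0$. We use the Euclidean norm on $V$, and the metric
\[d(E,E')=\max\{\dist(u,E')\mid u\in E,\ |u|=1\}\]
on the compact space of planes.

Let $\sigma_1(g)\ge\cdots\ge\sigma_n(g)$ be the singular values of $g\in\Gamma$, and define
\[s(g)=\min\{\sigma_m(g),\,\sigma_m(g^{-1})\}=\min\{\sigma_m(g),\,\sigma_{m+1}(g)^{-1}\}.\]
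Note that $\sigma_m(g)\ge t$ whenever $|gu|\ge t|u|$ for all $u$ in some plane. If $s(g)>1$, let $U(g)$ be the plane spanned by the $m$ longest axes of the image under $g$ of the unit ball. The singular value decomposition gives
\begin{equation}\label{svd}
|gu|\ge s(g)\dist(u,U(g^{-1}))\quad\hbox{and}\quad\dist(gu,U(g))\le|u|/s(g)
\end{equation}
for all $u\in V$.

We write $g_j\to(E^+,E^-)$ if $s(g_j)\to\infty$, $U(g_j)\to E^+$ and $U(g_j^{-1})\to E^-$. Any sequence with $s(g_j)\to\infty$ has a subsequence converging in this sense. The graph $\{(u,gu)\mid u\in V\}$ of $g$ has an orthogonal basis of vectors $(e_i,\sigma_i(g)f_i)$, where $(e_i)$ and $(f_i)$ are orthonormal bases of $V$. Hence $g_j\to(E^+,E^-)$ if and only if the graphs of the $g_j$ converge to the subspace $E^-\oplus E^+$ of $V\oplus V$. In this case the following facts are immediate from this description and from~(\ref{svd}):
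\begin{enumerate}
\item[(C1)] $g_j^{-1}\to(E^-,E^+)$, and $ag_jb\to(aE^+,b^{-1}E^-)$ for all $a,b\in\Gamma$;
\item[(C2)] if planes $W_j$ converge to a plane transverse to $E^-$, then $g_jW_j\to E^+$;
\item[(C3)] if $W_j$ are planes with $|g_ju|\ge|u|$ for all $u\in W_j$, then $g_jW_j\to E^+$.
\end{enumerate}

\begin{lemma}\label{supply}
Let $E^+$ and $E^-$ be any planes. There is a sequence $\gamma_j\to(E^+,E^-)$ in $\Gamma$, and it can be chosen to satisfy either one of the following conditions:
\begin{enumerate}
\item[(a)] $\gamma_ju=v$ for all $j$, where $u\in E^-$ and $v\in E^+$ are given primitive vectors;
\item[(b)] $\gamma_jI\to Z_0$, where $I$ and $Z_0$ are given subspaces of equal dimension with $I\cap E^-=0$ and $Z_0\subseteq E^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be an integer matrix of rank $m$. By choosing suitable bases of $\Z^n$ we can find $\gamma\in\Gamma$ sending $\ker T$ to $\im T$; if $u\in\ker T$ and $v\in\im T$ are primitive we can also arrange that $\gamma u=v$. The matrix $X=\gamma^{-1}T$ satisfies $X^2=0$, so $\gamma+NT=\gamma(1+NX)$ lies in $\Gamma$ for every integer $N$.

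If $x_N\to x$ and $(\gamma+NT)x_N\to y$ along some sequence $N\to\infty$, then $Tx=0$ and $y\in\gamma x+\im T=\im T$. Considering graphs, we see that $\gamma+NT\to(\im T,\ker T)$. Moreover $(\gamma+NT)u=v$, and $(\gamma+NT)I\to TI$ if $I\cap\ker T=0$.

For~(a), approximate $E^-$ and $E^+$ by rational planes containing $u$ and $v$, and take these as $\ker T$ and $\im T$. For~(b), choose a real matrix with kernel $E^-$ and image $E^+$ which sends $I$ to $Z_0$, approximate it by rational matrices of rank $m$, and clear denominators. In each case a diagonal argument gives the required sequence.
\end{proof}

We will say that a property of a subspace, or of a configuration of subspaces, holds {\sl generically\/} if it fails only on a countable union of closed nowhere dense sets. Our parameter spaces will be real Grassmannians, flag manifolds and their products. In these a non-empty Zariski open condition is generic, and by Baire's Theorem countably many generic conditions can be satisfied simultaneously.

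\begin{lemma}\label{move}
Let $g\in\Gamma$ and $1\le k\le m$, and suppose that $\rk(g\pm1)\ge k$ for both signs.
\begin{enumerate}
\item[(a)] A generic $k$-dimensional subspace $Y$ satisfies $Y\cap gY=0$.
\item[(b)] If $g$ has no rational eigenvalue and $u$ is primitive, then a generic plane $Y$ containing $u$ satisfies $Y\cap gY=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case~(a) put $Y_0=0$, and in case~(b) put $Y_0=\langle u\rangle$ and $k=m$. In each case $Y_0\cap gY_0=0$.

An irrational eigenvalue $\lambda$ has an algebraic conjugate $\lambda'\ne\lambda$ whose eigenspace has the same dimension, so $\rk(g-\lambda)\ge m$. If equality holds, then $\im(g-\lambda)$ is the eigenspace of $\lambda'$, which contains no non-zero rational vector. It follows in both cases that, for each real $\lambda$, either $\rk(g-\lambda)\ge k$ and $Y_0\cap\im(g-\lambda)=0$, or $\rk(g-\lambda)\ge k+1$.

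Let $i\le k$ be the greatest dimension of a subspace $Y\supseteq Y_0$ with $Y\cap gY=0$. This condition is Zariski open, so it suffices to prove that $i=k$. Suppose that $i<k$. Since $g$ has only finitely many eigenvalues, we can choose $Y$ so that in addition
\[\dim(Y+\im(g-\lambda))\ge i+k>2i\]
for all real $\lambda$. Put $Y'=Y+gY$, of dimension $2i\le n-2$. By the maximality of $i$, for each $x\notin Y'$ there is a scalar $\lambda(x)$ with $gx-\lambda(x)x\in Y'$. If $x$ and $x'$ are independent modulo $Y'$, then considering $x+x'$ shows that $\lambda(x)=\lambda(x')$. Since $\dim V/Y'\ge2$, the scalar $\lambda(x)$ is therefore a constant $\lambda$. Then $Y+\im(g-\lambda)\subseteq Y'$, a contradiction.
\end{proof}


\section{Tame subgroups}\label{tame}

Fix $\eps>0$; we may assume that $\eps\le1$. A {\sl limit plane\/} of a subgroup $F$ is a plane $L$ such that $h_j\to(L,L')$ for some plane $L'$ and some sequence $h_j\in F$. The limit planes form a compact set $\Lambda(F)$, which is $F$-invariant by~(C1). We will call $F$ {\sl tame\/} if
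\begin{enumerate}
\item[(T1)] $F$ is free of finite rank, and its non-identity elements are hyperbolic;
\item[(T2)] $\sum_{h\in F}s(h)^{-\eps}<\infty$;
\item[(T3)] no limit plane of $F$ contains a non-zero integer vector.
\end{enumerate}
The trivial group is tame. If $F$ is tame then the group $\pm F=\{\pm1\}\times F$ satisfies~(\ref{spread}), and we write $\rho_F$ for $\rho_{\pm F}$. By~(T2), every sequence of distinct elements of $F$ has a subsequence converging to a pair of limit planes.

The estimates in this section are close to standard ones for Anosov subgroups (see~\cite{BPS}), and Lemma~\ref{combine} is a relative of the combination theorem in~\cite{DKL}. We give direct proofs, since we need to keep track of~(T2) and~(T3).

\begin{lemma}\label{thin}
Let $F$ be tame. Then a generic plane is transverse to every limit plane of $F$. So is a generic plane containing a given primitive vector.
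\end{lemma}

\begin{proof}
Fix a basis of $F$, and let $x$ be a basis element or its inverse. Suppose that $s(h),s(hx)>1$. A unit vector of $U(hx)$ has the form $hxu$ with $|u|\le1$, so~(\ref{svd}) gives
\[d(U(hx),U(h))\le C/s(h),\]
where $C$ depends only on the basis. Let $k$ be so large that $s>1$ on all words of length at least $k$. For each $h$ of length $k$ let $t(h)=C\sum s(h')^{-1}$, summed over the reduced words $h'$ beginning with $h$. Every limit plane lies within distance $t(h)$ of $U(h)$ for one of these elements $h$, and by~(T2) the sum of the numbers $t(h)$ tends to $0$ as $k\to\infty$. Thus $\Lambda(F)$ can be covered by finitely many sets with arbitrarily small total diameter.

Let $Y$ be a subspace of dimension less than $m$ which meets each limit plane in $0$. By compactness there is a constant $C'$ such that $|l|\le C'|y+l|$ for all $y\in Y$ and $l\in L\in\Lambda(F)$. If $L,L'\in\Lambda(F)$ and $d(L,L')\le t$, then the unit ball of $Y+L$ lies within distance $C't$ of the proper subspace $Y+L'$. The part of the unit ball of $V$ which is as close as this to $Y+L'$ has volume $O(t)$. It follows that $\bigcup_{L\in\Lambda(F)}(Y+L)$ has measure zero. We can therefore enlarge $Y$ by adjoining a vector arbitrarily close to any given one, so that it still meets each limit plane in $0$.

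Starting with $Y=0$, or by~(T3) with the line spanned by the given primitive vector, and repeating this step, we see that the required planes are dense. They form an open set since $\Lambda(F)$ is compact.
\end{proof}

Let us call a finite list of planes {\sl independent over $F$\/} if each term is transverse to every limit plane of $F$, and $hE\cap E'=0$ for all $h\in F$ and all terms $E,E'$, except when $h=1$ and $E,E'$ are the same term.

\begin{lemma}\label{combine}
Let $F$ be tame, and let $\mathcal E=(E_1^+,E_1^-,\ldots,E_d^+,E_d^-)$ be independent over $F$. For $i=1,\ldots,d$ let $\gamma_{i,j}\to(E_i^+,E_i^-)$ in $\Gamma$ as $j\to\infty$, and put $F_j=\langle F,\gamma_{1,j},\ldots,\gamma_{d,j}\rangle$.
\begin{enumerate}
\item[(a)] For all large $j$ the group $F_j$ is tame, and is the free product of $F$ and a free group with basis $\gamma_{1,j},\ldots,\gamma_{d,j}$. The sum of $s(w)^{-\eps}$ over $w\in F_j\setminus F$ tends to $0$ as $j\to\infty$.
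\item[(b)] If $w_j\in F_j$, then either some subsequence is constant with its value in $F$, or some subsequence converges to a pair $(L^+,L^-)$ in which $L^+$ is a limit plane of $F$ or has the form $hE$ with $h\in F$ and $E\in\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $E\in\mathcal E$ let $C(E)=\{u\in V\mid\dist(u,E)\le\delta|u|\}$. We claim that there are $\delta,c>0$ such that these cones meet the limit planes of $F$ only in $0$, and such that for all $h\in F$ and $E,E'\in\mathcal E$ we have
\begin{equation}\label{cones}
\begin{aligned}
&|hu|\ge c\,s(h)|u|\quad\hbox{for all}\ u\in C(E),\\
&hC(E)\cap C(E')=0\quad\hbox{unless}\ h=1\ \hbox{and}\ E=E'.
\end{aligned}
\end{equation}
The first requirement holds for small $\delta$, by compactness. As $h$ tends to infinity in $F$, the planes $U(h^{\pm1})$ approach $\Lambda(F)$ and $s(h)\to\infty$, so~(\ref{svd}) gives~(\ref{cones}) for all but finitely many $h$. By independence we can deal with the remaining elements by decreasing $\delta$ and $c$. Choose $c_0\in(0,1]$ with $c\,s(h)\ge c_0$ for all $h\in F$.

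We will call the symbols $\gamma_{i,j}^{\pm1}$ {\sl letters}. For a letter $\gamma=\gamma_{i,j}$ put $E^{\pm}(\gamma)=E_i^{\pm}$ and $E^{\pm}(\gamma^{-1})=E_i^{\mp}$. By~(\ref{svd}) there are numbers $t=t_j\to\infty$ such that, for large $j$, each letter $\gamma$ sends every $u\notin C(E^-(\gamma))$ into $C(E^+(\gamma))$, with $|\gamma u|\ge t|u|$. We will assume that $tc_0^2\ge2$.

Consider a reduced word
\[w=h_0\,\beta_1\,h_1\cdots\beta_k\,h_k\qquad(k\ge1),\]
where the $\beta_i$ are letters, the $h_i$ lie in $F$, and $h_i\ne1$ whenever $\beta_{i+1}=\beta_i^{-1}$. Let $u\in C(E)$, where $E\in\mathcal E$ and $(h_k,E)\ne(1,E^-(\beta_k))$. Applying the factors of $w$ in turn, and using~(\ref{cones}), we find that
\begin{equation}\label{pingpong}
wu\in h_0C(E^+(\beta_1))\quad\hbox{and}\quad|wu|\ge t^k\prod_{i=0}^k\bigl(c\,s(h_i)\bigr)\,|u|\ge2^k|u|.
\end{equation}
In particular this applies to all $u$ in the plane $W(w)=E^+(\beta_k)$. The same argument applies to $w^{-1}$, so
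\begin{equation}\label{product}
s(w)\ge t^k\prod_{i=0}^k\bigl(c\,s(h_i)\bigr)\ge(tc_0^2)^k\ge2^k.
\end{equation}
Thus $w\ne1$, which gives the free product decomposition. If $A=\sum_{h\in F}(c\,s(h))^{-\eps}$ then
\[\sum_{w\in F_j\setminus F}s(w)^{-\eps}\le\sum_{k\ge1}(2d\,t^{-\eps})^kA^{k+1}.\]
This is finite for large $j$ and tends to $0$, so $F_j$ satisfies~(T2). An element of $F_j$ which is not conjugate into $F$ is conjugate to a cyclically reduced word $w$, and then $s(w^N)\ge2^N$ for all $N\ge1$. As $N\to\infty$ the numbers $\sigma_i(w^N)^{1/N}$ converge to the moduli of the eigenvalues of $w$, so $w$ is hyperbolic. This gives~(T1).

To prove~(T3), fix $j$ and suppose that $w_l\to(L,L')$ in $F_j$ as $l\to\infty$. We may assume that $w_l\notin F$, so $w_lW(w_l)\to L$ by~(C3). After passing to a subsequence, one of the following two cases occurs.

In the first case $w_l=a\,h^{(l)}w_l'$, where $a$ is a fixed initial part of the word, $h^{(l)}\to(L_1,L_2)$ in $F$, and $w_l'$ is empty or begins with a letter. If $w'_l$ is empty then $L=aL_1$ by~(C1). Otherwise the planes $w_l'W(w_l)$ lie in the cones $C(E)$, which meet $L_2$ only in $0$, so again $L=aL_1$ by~(C2). Thus $L$ contains no non-zero integer vector.

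In the second case there is an infinite reduced word $h_0\beta_1h_1\beta_2\cdots$, each initial part of which is an initial part of $w_l$ for all large $l$. Put $a_k=h_0\beta_1\cdots\beta_{k-1}h_{k-1}$ for $k\ge2$. By~(\ref{pingpong}) the plane $a_k^{-1}w_lW(w_l)$ lies in $C(E^+(\beta_k))$ for large $l$, and hence so does $a_k^{-1}L$. Applying~(\ref{pingpong}) to $a_k$ gives $|a_k^{-1}v|\le2^{1-k}|v|$ for all $v\in L$ and all $k$. This is impossible for a non-zero integer vector $v$, so~(a) is proved.

Part~(b) is clear if infinitely many $w_j$ lie in $F$. Otherwise $s(w_j)\to\infty$ by~(\ref{product}), so we may assume that $w_j\to(L^+,L^-)$, and then $w_jW(w_j)\to L^+$ by~(C3). Now $w_jW(w_j)=h_0\beta_1W'_j$, where $h_0$ and $\beta_1$ depend on $j$, and $W_j'$ is a plane meeting $C(E^-(\beta_1))$ only in $0$. We may assume that $E=E^+(\beta_1)$ is independent of $j$, and then $\beta_1W'_j\to E$ by~(C2). If $h_0$ is constant on a subsequence then $L^+=h_0E$, and if not then $L^+\in\Lambda(F)$ by~(C2).
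\end{proof}

We will call the groups $F_j$ in Lemma~\ref{combine}(a) {\sl enlargements\/} of $F$. In each application below, $j$ can be taken as large as we please.


\section{Three ways of enlarging a tame subgroup}\label{steps}

Throughout this section $F$ is a tame subgroup. Our first step extends the orbit of $e$.

\begin{lemma}\label{reach}
The group $\pm F$ is not transitive on the primitive vectors. If $v$ is a primitive vector outside $\pm Fe$, then there are infinitely many $\gamma\in\Gamma$ such that $\gamma e=v$ and $\langle F,\gamma\rangle$ is an enlargement of $F$.
\end{lemma}

\begin{proof}
By~(T3) and~(\ref{svd}) there is a constant $c>0$ with $|he|\ge c\,s(h)$ for all $h\in F$. Hence the sum of $|u|^{-1}$ over $u\in\pm Fe$ converges, by~(T2). The corresponding sum over all primitive vectors diverges, so the first assertion follows.

Choose a generic pair of planes $E^+\ni v$ and $E^-\ni e$. They are transverse to the limit planes by Lemma~\ref{thin}, and each is transverse to its image under every $h\in F\setminus\{1\}$ by Lemma~\ref{move}(b). For each $h\in F$ the vectors $hv$ and $e$ are linearly independent, so $hE^+\cap E^-=0$ is also a generic condition. Thus $(E^+,E^-)$ is independent over $F$, and we can apply Lemmas~\ref{supply}(a) and~\ref{combine}.
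\end{proof}

The second step unites two double cosets which are far from $\pm F$.

\begin{lemma}\label{merge}
If $\rho_F(p)\ge m$ and $\rho_F(q)\ge m$, then $p\in F'qF'$ for some enlargement $F'$ of $F$.
\end{lemma}

\begin{proof}
Lemma~\ref{move}(a), with $k=m$, applies to $hp^{-1}$ and $hq^{-1}$ for all $h\in F$, and to all conjugates of non-identity elements of $F$. Together with Lemma~\ref{thin} it shows that, for a generic pair of planes $E^+$ and $E^-$, the list
\[(E^+,\ E^-,\ q^{-1}E^+,\ p^{-1}E^-)\]
is independent over $F$. (The conditions comparing an image of $E^+$ with an image of $E^-$ are clearly generic.) Choose $\gamma_j\to(E^+,E^-)$ by Lemma~\ref{supply}, and put $\gamma_j'=q^{-1}\gamma_jp$, so that $\gamma'_j\to(q^{-1}E^+,p^{-1}E^-)$ by~(C1). For large $j$ the group $F'=\langle F,\gamma_j,\gamma_j'\rangle$ is an enlargement of $F$, and $p=\gamma_j^{-1}q\gamma_j'$.
\end{proof}

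This argument cannot be applied to an element $p$ close to $\pm F$. Our third step shows that such an element can always be used to generate one which is further away.

\begin{lemma}\label{raise}
If $0<\rho_F(p)<m$, then there are an enlargement $F'$ of $F$ and an element $q\in\langle\pm F',p\rangle$ such that $\rho_{F'}(q)>\rho_F(p)$.
\end{lemma}

\begin{proof}
Let $r=\rho_F(p)$. After multiplying $p$ by an element of $\pm F$ we may assume that $\rk(p-1)=r$. Put $I=\im(p-1)$ and $K=\ker(p-1)$. By~(\ref{decode}),
\begin{equation}\label{far}
\rk(h-p)\ge n-r>m\quad\hbox{for all}\ h\in\pm F\setminus\{1\}.
\end{equation}
Choose a generic triple $(Z_0,E^+,E^-)$, where $E^{\pm}$ are planes and $Z_0$ is an $r$-dimensional subspace of $E^+$, and put $Z=pZ_0$. We claim that
\begin{enumerate}
\item[(i)] $(E^+,E^-)$ is independent over $F$, with $E^-\cap I=0$ and $E^-+K=V$;
\item[(ii)] $Z$ has zero intersection with $I$, with every limit plane of $F$, and with every plane $hE^{\pm}$ for $h\in F$;
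\item[(iii)] $Z+\im(h-p)=V$ for all $h\in\pm F\setminus\{1\}$.
\end{enumerate}
Apart from the condition $Z\cap hE^+=0$, these all follow from Lemmas~\ref{move} and~\ref{thin}, or by counting dimensions and using~(\ref{far}). If $h\ne1$ then~(\ref{far}) allows us to apply Lemma~\ref{move}(a) to $h^{-1}p$ with $k=m$, so generically $pE^+\cap hE^+=0$. If $h=1$ we apply it to $p$ with $k=r$. This gives some $Z_0$ with $Z_0\cap pZ_0=0$, and this subspace is contained in a plane meeting $pZ_0$ in $0$. Thus the Zariski open condition $Z\cap E^+=0$ is non-empty, and hence generic.

By Lemma~\ref{supply}(b) there is a sequence $\gamma_j\to(E^+,E^-)$ with $\gamma_jI\to Z_0$. Define
\[F_j=\langle F,\gamma_j\rangle\quad\hbox{and}\quad q_j=p\,\gamma_j\,p\,\gamma_j^{-1}.\]
The matrix $q_j-p=p\gamma_j(p-1)\gamma_j^{-1}$ has kernel $\gamma_jK$ and image $Z_j=p\gamma_jI$, where $Z_j\to Z$. The graph of $q_j$ is therefore contained in the subspace
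\[R_j=\{(u,pu+z)\mid u\in V,\ z\in Z_j\},\]
and these subspaces converge to $R=\{(u,pu+z)\mid u\in V,\ z\in Z\}$.

We first show that, for large $j$,
\begin{equation}\label{others}
\rk(q_j-w)\ge m\quad\hbox{for all}\ w\in\pm F_j\setminus\{1\}.
\end{equation}
If not, then for infinitely many $j$ there is some $w_j\in\pm F_j\setminus\{1\}$ whose graph meets $R_j$ in a subspace of dimension greater than $m$. We apply Lemma~\ref{combine}(b), noting that a change of sign does not affect convergence to a pair of planes. If $w_j$ has a constant value $h\in\pm F\setminus\{1\}$ on a subsequence, then in the limit the subspace $\{u\mid(h-p)u\in Z\}$ has dimension greater than $m$. However, by~(iii) it has dimension $r$. Otherwise a subsequence converges to a pair $(L^+,L^-)$, where $L^+\cap Z=0$ by~(ii). In the limit $(L^-\oplus L^+)\cap R$ has dimension greater than $m$, so its projection to $L^-$ is not injective. It therefore contains a vector $(0,z)$ with $z\ne0$, and then $z\in L^+\cap Z$. This contradiction proves~(\ref{others}).

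It remains to consider $q_j-1=(p-1)+(q_j-p)$. For large $j$ the images $I$ and $Z_j$ of the two summands meet in $0$, so $\ker(q_j-1)=K\cap\gamma_jK$. By~(i) the subspace $K$ contains a plane $W$ transverse to $E^-$, and $\gamma_jW\to E^+$. Now $E^+\not\subseteq K$, since otherwise $Z=Z_0\subseteq E^+$, against~(ii). Thus $\gamma_jK\ne K$ for large $j$, and so $\rk(q_j-1)>r$. Together with~(\ref{others}) this gives $\rho_{F_j}(q_j)>r$.
\end{proof}


\section{Proof of Theorem~\ref{main}: the construction}\label{construction}

Odd dimensions have been excluded by Proposition~\ref{even}, so it remains to construct the subgroups $M$ for $n=2m$. We will prove Theorem~\ref{orbits}(c) at the same time.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{orbits}(c)]
For each $m\times m$ integer matrix $A$ let
\[q_A=\begin{pmatrix}1&A\\0&1\end{pmatrix}\in\Gamma,\]
and let $q_*$ be this element when $A$ is the identity matrix. By~(\ref{decode}) we have $\rho_F(q_*)=m$ for every tame subgroup $F$.

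Enumerate the elements of $\Gamma$ as $p_1,p_2,\ldots$, and enumerate the primitive vectors. Starting with the trivial group, we form an increasing sequence of tame subgroups. If $F$ denotes the current subgroup, then stage $k$ consists of the following two operations.

\begin{enumerate}
\item If $p_k\in\pm F$, do nothing. Otherwise put $q=p_k$, and while $\rho_F(q)<m$ use Lemma~\ref{raise} to enlarge $F$ and to replace $q$ with a new element of $\langle\pm F,q\rangle$. After at most $m-1$ such steps $\rho_F(q)\ge m$. Now use Lemma~\ref{merge} to enlarge $F$ so that $q\in Fq_*F$.
\item Let $v$ be the first primitive vector outside $\pm Fe$. Take two distinct elements $\gamma$ given by Lemma~\ref{reach}, choose one of them, and adjoin it to $F$.
\end{enumerate}

By Lemma~\ref{combine}(a) we may assume that the $i$-th enlargement increases $\sum_{h\in F}s(h)^{-\eps}$ by at most $2^{-i}$. Let $F_{\infty}$ be the union of all these subgroups, and put $M=\pm F_{\infty}$.

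Each subgroup in the sequence is a free factor of the next, so $F_{\infty}$ is free of infinite rank. Its non-identity elements are hyperbolic, giving~(b). In particular no non-identity element of $M$ fixes a primitive vector. Operation~(2) ensures that $Me$ contains every primitive vector, so $M$ is a Neumann subgroup. Since $\|h\|\ge s(h)$ and $\sum_{h\in M}s(h)^{-\eps}\le4$, there are at most $4T^{\eps}$ elements of $M$ of norm at most $T$, giving~(c).

If $\rho_M(p_k)\ge m$, then $\rho_F(p_k)\ge m$ at the start of stage $k$, so operation~(1) puts $p_k$ itself in $Mq_*M$. The elements $p$ with $\rho_M(p)\ge m$ thus form a single double coset, and this proves Theorem~\ref{orbits}(c).

Now let $p\in\Gamma\setminus M$. Operation~(1) shows that $\langle M,p\rangle$ contains $q_*$, so it contains $Mq_*M$. By~(\ref{decode}) it therefore contains every $g\in\Gamma$ with $\rk(g-1)=m$. These elements generate a normal subgroup of $\Gamma$ containing $q_A$ for every nonsingular $A$. Every integer matrix is a difference of two nonsingular ones, so this normal subgroup contains an elementary transvection, and hence it is $\Gamma$. Thus $\langle M,p\rangle=\Gamma$, giving~(a).

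Finally, there are two choices in operation~(2) at every stage. Two sequences of choices which first differ at some stage give subgroups containing distinct elements sending $e$ to the same vector $v$. No Neumann subgroup contains two such elements, so we obtain $2^{\aleph_0}$ different subgroups $M$. Each conjugacy class is countable, so they lie in $2^{\aleph_0}$ conjugacy classes.
\end{proof}


\section{The modular group revisited}\label{revisited}

When $n=2$ our planes are lines, and Lemma~\ref{raise} is not needed. The image of $M$ in ${\rm PSL}_2(\Z)$ is a torsion-free Neumann subgroup in the sense of Magnus. Its cosets can be identified with $\Z$ so that the transformation $t\mapsto t+1$ acts as a translation. In the language of~\cite{Jon} it corresponds to a trivalent map with a single face, and with no free edges or vertices of valency $1$. Jones gave one example of a Neumann subgroup for which the action is doubly transitive, and Theorem~\ref{orbits}(c) supplies $2^{\aleph_0}$ conjugacy classes of them.

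In higher dimensions the part of the translation group is played by $P\cong\Z^{n-1}\rtimes\SL_{n-1}(\Z)$, which acts regularly on $\Gamma/M$. Jones proves maximality by using the fact that the only partitions of $\Z$ invariant under translation are the congruences. For $n\ge4$ the group $P$ has uncountably many subgroups, each giving a $P$-invariant partition, and Lemmas~\ref{merge} and~\ref{raise} take the place of his argument.


\section{Consequences and generalisations}\label{conseq}

A maximal subgroup of infinite index maps onto every finite quotient of the ambient group. The subgroups in Theorem~\ref{main} are therefore indistinguishable from $\SL_n(\Z)$ by congruences, and also by their orbits on $\Z^n$, although their growth exponents are as small as we please. Regarded as groups of automorphisms of the torus $\R^n/\Z^n$, they consist of Anosov diffeomorphisms together with $\pm1$.

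They also give sharply transitive linear groups over $\Q$:

\begin{cor}
For each even $n$ there is a subgroup $G\cong\Q^*\times F$ of $\GL_n(\Q)$, with $F$ free of infinite rank, which acts regularly on $\Q^n\setminus\{0\}$. Thus $\Q^n\rtimes G$ is sharply doubly transitive on $\Q^n$, and there is a near-field with additive group $\Q^n$ and multiplicative group $G$.
\end{cor}

\begin{proof}
Each non-zero vector in $\Q^n$ is uniquely a positive rational multiple of a primitive vector, so we can take $G$ to be generated by $M$ and the positive rational scalars. The last assertion is the usual correspondence between near-fields and split sharply doubly transitive groups.
\end{proof}

To the best of our recollection, the idea of obtaining exotic near-fields from sharply transitive groups of rational matrices goes back, in dimension $2$, to Zassenhaus and Grundh\"ofer.

The obstruction in Proposition~\ref{even} disappears if $\SL_n(\Z)$ is replaced with $\GL_n(\Z)$, and we have not been able to settle this version of the problem for odd $n$.

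\begin{conj}
For each odd $n\ge3$ the group $\GL_n(\Z)$ has a subgroup acting regularly on the primitive vectors.
\end{conj}

Our method depends on having equal numbers of expanding and contracting directions, so a new idea would be needed. Indeed, we do not know whether $\SL_3(\Z)$ has a non-abelian free subgroup in which no non-identity element has a rational eigenvalue. Free groups of this kind in even dimensions, and closely related questions in odd dimensions, appear in the work of Bergelson and Gorodnik~\cite{BG} on mixing groups of toral automorphisms.

The subgroups constructed here are all infinitely generated, and by Lemma~\ref{reach} this is unavoidable if one works with tame subgroups. Can a Neumann subgroup of $\SL_n(\Z)$ be finitely generated when $n\ge4$?

\end{document}
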